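\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\RN}{\R^n}
\newcommand{\LMP}{L^m_p(\RN)}
\newcommand{\JS}{J^{\sharp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\hspace{10mm}$\Box$}
\newcommand{\rbx}{\hspace{10mm}$\vartriangleleft$}
\begin{document}

\begin{center}
{\large\bf Whitney extension operators for Sobolev jets\\[2mm]
with optimal dependence on the dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\RN$ carry the uniform norm. For every closed set $E\subset\RN$ we construct a linear operator which extends $(m-1)$-jets from $E$ to $\RN$. The Euclidean length of the $m$-th derivative of the extension is bounded almost everywhere by the sharp maximal function of the jet, with a constant independent of $n$. As a consequence, the operator has norm $O(n^{m/2})$ for the Sobolev space $\LMP$, simultaneously for all $p\in[2n,\infty]$. We prove that for no $m$ and no such $p$ can a linear extension operator achieve a smaller power of $n$. For $p\ge n(\log n)^m$, in particular for $C^{m-1,1}(\RN)$, the optimal norm is of exact order $n^{m/2}$. The lower bound also holds for operators which extend functions rather than jets.
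\end{abstract}

\tableofcontents

\section{Introduction.}

Let $m\ge1$, $n\ge 2$ and $p\in(n,\infty]$. By $\LMP$ we denote the space of functions on $\RN$ whose distributional derivatives of order $m$ lie in $L_p(\RN)$. We always work with the $C^{m-1}$-representative of such a function.

Let $E\subset\RN$ be a non-empty closed set. A {\it jet} on $E$ is a family $J=\{P_x:x\in E\}$ of polynomials of degree at most $m-1$. A function $F\in C^{m-1}(\RN)$ {\it extends} $J$ if $P_x$ is its Taylor polynomial of order $m-1$ at $x$ for every $x\in E$.

Whitney \cite{W} and Glaeser \cite{G} described the jets which extend to $L^m_\infty(\RN)$. Shvartsman \cite{Sh1,Sh2} did the same for $n<p<\infty$, and showed that Whitney's linear operator is almost optimal for all these $p$ at once. Here ``almost'' means up to a factor depending on $m,p$ and $n$. The classical proof gives a factor exponential in $n$.

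In this paper we ask how large this factor has to be. For $C^m$-jets, with Euclidean distances and the largest partial derivative as the norm, Chang \cite{Ch} constructed a linear operator of norm $O(n^{5m/2})$ relative to Whitney's condition, and $O(n^{7m/2})$ relative to the best extension. He left the optimal power of $n$ open.

To our knowledge, the exact growth has been found only for Lipschitz functions, i.e., for $m=1$ and $p=\infty$. There Johnson, Lindenstrauss and Schechtman \cite{JLS} proved the bound $O(n)$ for every norm on $\RN$, and Naor \cite{N} showed that for the uniform norm the true order is $\sqrt n$. (These results are stated for Banach-valued maps. See \cite{BB} for their relation to linear extension of scalar functions.)

We determine the optimal power of $n$ {\it for every $m$ and every $p\ge2n$} in the case of the uniform norm.

\medskip
The answer depends on how derivatives are measured, so let us fix this first. As in \cite{Sh1}, we put $\|x\|:=\max_i|x_i|$ and $Q(c,r):=\{x:\|x-c\|\le r\}$. We regard the $k$-th derivative $D^kF(x)$ as a $k$-linear form on $\RN$. For such a form $A$, with coefficients $A_{i_1\dots i_k}$, we put
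$$
\|A\|:=\sup_{\|v_1\|,\dots,\|v_k\|\le1}|A(v_1,\dots,v_k)|,
\qquad
|A|_r:=\Big(\sum|A_{i_1\dots i_k}|^r\Big)^{1/r}.
$$
Then
\begin{equation}\label{NORMS}
|A|_2\le\|A\|\le|A|_1\le n^{k/2}|A|_2 .
\end{equation}
The first inequality holds because $|A|_2^2$ is the mean of $A(v_1,\dots,v_k)^2$ over $v_1,\dots,v_k\in\{-1,1\}^n$. We write $\|\cdot\|_p$ for the norm of $L_p(\RN)$, and define the Sobolev seminorm and the trace seminorm of a jet by
$$
\|F\|_{m,p}:=\big\|\,\|D^mF\|\,\big\|_p,
\qquad
\|J\|_{m,p}:=\inf\{\|F\|_{m,p}:F\in\LMP\text{ extends }J\}.
$$

A {\it linear extension operator for jets} is a linear map $T$ which assigns an extension $TJ\in\LMP$ to each jet with $\|J\|_{m,p}<\infty$. Its norm is the least $\lambda$ such that $\|TJ\|_{m,p}\le\lambda\|J\|_{m,p}$ for all such $J$. Let
$$
\Lambda_{m,p}(n):=\sup_{E\subset\RN}\ \inf_T\ \|T\| .
$$

Throughout the paper $\log$ means $\log_2$, and $C,c$ are positive constants {\it depending only on $m$}. Our main result is the following.

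\begin{theorem}\label{MAIN}
If $2n\le p\le\infty$, then
$$
c\,n^{m/2}(\log n)^{1-3m/2}\le\Lambda_{m,p}(n)\le C\,n^{m/2}.
$$
If in addition $p\ge n(\log n)^m$, in particular if $p=\infty$, then
$$
c\,n^{m/2}\le\Lambda_{m,p}(n)\le C\,n^{m/2}.
$$
For each $E$ the upper bound is achieved by an operator which does not depend on $p$.
\end{theorem}

The upper bound comes from a form of Whitney's theorem in which the dimension does not appear at all. Given a jet $J$ on $E$ and $x\in\RN$, let
\begin{equation}\label{SHARP}
\JS(x):=\max_{0\le k\le m-1}\ \sup_{y,z\in E,\ y\ne z}\
\frac{\|D^k(P_y-P_z)(y)\|}{(\|x-y\|+\|x-z\|)^{m-k}}
\end{equation}
(with $\JS=0$ if $E$ is a single point). This lower semicontinuous function is a variant of the sharp maximal function of \cite{Sh1}, and is at most $(m-1)!$ times that function.

\begin{theorem}\label{FREE}
For every non-empty closed set $E\subset\RN$ there is a linear map $T_E$ from jets on $E$ to functions on $\RN$ with the following property. If $n<p\le\infty$ and $\JS\in L_p(\RN)$, then $F=T_EJ$ belongs to $\LMP$, extends $J$, and
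\begin{equation}\label{POINT}
|D^mF(x)|_2\le C\,\JS(x)\quad\text{for almost every }x\in\RN .
\end{equation}
\end{theorem}

In particular, the extension half of \cite[Theorem 1.7]{Sh1}, with exactly the norms used there, holds with a constant independent of both $n$ and $p$.

Our lower bound applies to the extension of {\it functions} as well. A linear extension operator for functions, and its norm, are defined as above, with the restriction $F|_E$ in place of the jet of $F$. Bounded operators of this kind exist for every $E$. This is due to Fefferman \cite{F} for $p=\infty$ and to Fefferman, Israel and Luli \cite{FIL} for $n<p<\infty$. See \cite{CFI} for an upper bound on their norms when $p=\infty$.

\begin{theorem}\label{LOWER}
Let $n<p\le\infty$. There is a linear subspace $E\subset\RN$ such that every linear extension operator from $E$ into $\LMP$, whether for jets or for functions, has norm at least
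$$
c\ \frac{\big(\min\{n,\,p/\log n\}\big)^{m/2}}{1+\frac np\,(\log n)^{m-1}}\,.
$$
\end{theorem}

\begin{remark}{\em The proofs show that Theorems \ref{MAIN} and \ref{LOWER} remain true if $\|D^mF\|$ is replaced by any norm between $\|D^mF\|$ and $|D^mF|_1$. Hence they also hold for the seminorm $\|\sum_{|\alpha|=m}|D^\alpha F|\,\|_p$.

The exponent $2$ in (\ref{POINT}) cannot be lowered. If $|\cdot|_2$ is replaced there by $|\cdot|_r$ with $1\le r<2$, then the best constant is of order $n^{m(1/r-1/2)}$. The upper bound is H\"older's inequality. The lower bound follows from $\|A\|\le n^{m(1-1/r)}|A|_r$, Proposition \ref{SP} and Theorem \ref{LOWER} with $p=\infty$.\rbx}
\end{remark}

\begin{remark}{\em The case $m=1$, $p=\infty$ of Theorem \ref{MAIN} is Naor's theorem. Lipschitz estimates which mix two norms on $\RN$, as (\ref{POINT}) does, also appear in \cite{N}.

Averaging nearby values at a scale comparable with the distance to $E$ is an idea from \cite{JLS} and \cite{LN}. Chang \cite{Ch} used an averaging argument for jets. That a smooth product density on the cube costs only $\sqrt n$ per derivative is familiar from \cite{KORW}. In the lower bound we use Sobczyk's badly complemented subspace \cite{So}, trace duality, and a localized form of Lindenstrauss' linearization argument \cite{L}.

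What we add are the estimates for derivatives of all orders, their pointwise form, and the lower bounds for $m\ge2$ and for finite $p$.\rbx}
\end{remark}

\begin{remark}{\em We do not find the optimal power for the {\it Euclidean} norm on $\RN$, nor in Chang's normalization. The Euclidean problem is open even for Lipschitz functions, see \cite{N}. We prove no upper bound for the extension of functions. We also do not know whether a logarithmic factor is really present when $2n\le p<n(\log n)^m$.\rbx}
\end{remark}

\section{A dimension-free Whitney operator: a proof of Theorem \ref{FREE}.}

We use Leibniz' rule in the following form: $D^k(fg)$ is a sum of $2^k$ tensors, each obtained from some $D^lf\otimes D^{k-l}g$ by a permutation of the indices which does not depend on $f$ and $g$. The norms $|\cdot|_r$ are invariant under such permutations, and $|A\otimes B|_r=|A|_r|B|_r$.

\subsection{Derivatives of a product kernel.}

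Let $\eta$ be the probability density on $\R$ which is proportional to $\exp(-1/(1-s^2))$ on $(-1,1)$ and vanishes elsewhere. Put
$$
\Phi(x):=\prod_{i=1}^n\eta(x_i),\qquad \Phi_t(x):=t^{-n}\Phi(x/t).
$$

\begin{lemma}\label{BESSEL}
Let $g$ be a bounded measurable function on $Q(x,t)$ with scalar or tensor values. Then for $0\le k\le m$
$$
\Big|\int g(z)\otimes D^k\Phi_t(x-z)\,dz\Big|_2\le C\,t^{-k}\sup_{Q(x,t)}|g|_2 .
$$
\end{lemma}

{\it Proof.} After a change of variables and summation over the components of $g$, it suffices to prove that for scalar $g$
\begin{equation}\label{BES}
\sum_{|\alpha|=k}\Big(\int g\,D^\alpha\Phi\Big)^2\le C\int g^2\,\Phi .
\end{equation}
(Each multiindex $\alpha$ corresponds to at most $k!$ coefficients of $D^k\Phi$.)

Let $h_j:=\eta^{(j)}/\eta$ on $(-1,1)$. This is a rational function, so
$$
b:=\max_{0\le j\le m}\int h_j^2\,\eta\in[1,\infty).
$$
Moreover, $\int h_j\eta=0$ for $j\ge1$. We have $D^\alpha\Phi=h_\alpha\Phi$, where $h_\alpha(x):=\prod_ih_{\alpha_i}(x_i)$. Since $h_0=1$, we get $\int h_\alpha^2\Phi\le b^k$.

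Call the ordered list of non-zero entries of $\alpha$ its {\it type}. There are at most $2^k$ types with $|\alpha|=k$. If $\alpha\ne\alpha'$ have the same type, then their supports differ, so for some $i$ exactly one of $\alpha_i,\alpha_i'$ is zero. Integrating in $x_i$ gives $\int h_\alpha h_{\alpha'}\Phi=0$.

Thus the functions $h_\alpha$ of a given type are orthogonal in $L_2(\Phi\,dx)$. Bessel's inequality, applied to each type, gives (\ref{BES}) with the constant $(2b)^k$.\bx

\subsection{The operator $T_E$ and its derivatives off $E$.}

Let $d(x):=\dist(x,E)$ in the uniform norm, and let $t_j:=2^j$, $j\in{\bf Z}$. Put
$$
\theta_j:={\bf 1}_{\{d\le t_j\}}*\Phi_{t_j/4},\qquad \psi_j:=\theta_j-\theta_{j-1}.
$$
The function $\theta_j$ equals $1$ where $d\le\frac34t_j$ and $0$ where $d\ge\frac54t_j$. Hence $\sum_j\psi_j=1$ on $\RN\setminus E$, the sum is locally finite there, and
\begin{equation}\label{SUPP}
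\tfrac38\,t_j\le d(x)\le\tfrac54\,t_j\quad\text{for }x\in\supp\psi_j .
\end{equation}
In particular, each point lies in the supports of at most two functions $\psi_j$. By Lemma \ref{BESSEL},
\begin{equation}\label{PSI}
|D^k\psi_j|_2\le C\,t_j^{-k},\qquad 0\le k\le m.
\end{equation}

Let ${\mathcal D}_j$ be the partition of $\RN$ into half-open dyadic cubes of side $t_j$. For $K\in{\mathcal D}_j$ let $a_K\in E$ be a point nearest to the center $c_K$ of $K$, and let $\varphi_K:={\bf 1}_K*\Phi_{t_j}$. Then $\sum_{K\in{\mathcal D}_j}\varphi_K=1$. Given a jet $J$, we put
$$
F_j:=\sum_{K\in{\mathcal D}_j}\varphi_K\,P_{a_K}
$$
and define $F=T_EJ$ by
\begin{equation}\label{DEF}
F(x):=\begin{cases}P_x(x),&x\in E,\\[1mm]
\sum_j\psi_j(x)F_j(x),&x\notin E.\end{cases}
\end{equation}
This formula is linear in $J$, and $F\in C^\infty(\RN\setminus E)$.

\begin{proposition}\label{OFF}
Let $x\notin E$ and let $a\in E$ be a point nearest to $x$. Then
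$$
|D^k(F-P_a)(x)|_2\le C\,\JS(x)\,d(x)^{m-k},\qquad 0\le k\le m .
$$
\end{proposition}

{\it Proof.} Let $y,z\in E$ and $0\le l\le m-1$. Taylor's formula at $y$ gives
\begin{equation}\label{TAYLOR}
\|D^l(P_y-P_z)(x)\|\le\sum_{i=0}^{m-1-l}\frac1{i!}\,\|D^{l+i}(P_y-P_z)(y)\|\,\|x-y\|^i .
\end{equation}
Therefore, by (\ref{NORMS}) and (\ref{SHARP}),
\begin{equation}\label{PYZ}
|D^l(P_y-P_z)(x)|_2\le e\,\JS(x)\,(\|x-y\|+\|x-z\|)^{m-l}.
\end{equation}
This also holds for $l=m$, since the left side is then zero.

Fix $j$ with $x\in\supp\psi_j$. If $K\in{\mathcal D}_j$ meets $Q(x,t_j)$, then $\|x-c_K\|\le\frac32t_j$. Hence, by (\ref{SUPP}),
$$
\|x-a_K\|\le\tfrac32t_j+d(c_K)\le d(x)+3t_j\le9\,d(x).
$$
Define $g_l(z):=D^l(P_{a_K}-P_a)(x)$ for $z\in K\in{\mathcal D}_j$. By (\ref{PYZ}), $|g_l|_2\le C\JS(x)d(x)^{m-l}$ on $Q(x,t_j)$.

We have $F_j-P_a=\sum_K\varphi_K(P_{a_K}-P_a)$. By Leibniz' rule, $D^k(F_j-P_a)(x)$ is a sum of $2^k$ tensors which, up to permutations of the indices, have the form
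$$
\sum_{K\in{\mathcal D}_j}D^l(P_{a_K}-P_a)(x)\otimes D^{k-l}\varphi_K(x)
=\int g_l(z)\otimes D^{k-l}\Phi_{t_j}(x-z)\,dz .
$$
Lemma \ref{BESSEL} and (\ref{SUPP}) now give
$$
|D^k(F_j-P_a)(x)|_2\le C\,\JS(x)\,d(x)^{m-k},\qquad0\le k\le m.
$$
It remains to apply Leibniz' rule and (\ref{PSI}) to $F-P_a=\sum_j\psi_j(F_j-P_a)$. At most two terms of this sum contribute at $x$.\bx

\medskip
For $k=m$ the proposition is inequality (\ref{POINT}) on $\RN\setminus E$.

\subsection{Behavior of the extension on $E$.}

Assume now that $n<p\le\infty$ and $M:=\|\JS\|_p<\infty$.

\begin{claim}\label{SMOOTH}
The function $F$ belongs to $C^{m-1}(\RN)$ and extends $J$.
\end{claim}

{\it Proof.} Every cube $Q(w,r)$ contains a point $x'$ with $\JS(x')\le Mr^{-n/p}$. We use this twice.

First, let $x\notin E$ and $x'\in Q(x,d(x))$. Then $\|x'-y\|\le2\|x-y\|$ for all $y\in E$, so $\JS(x)\le2^m\JS(x')$. Hence
\begin{equation}\label{H1}
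\JS(x)\le2^mM\,d(x)^{-n/p}.
\end{equation}
Second, let $y\ne z$ be points of $E$ and let $x'\in Q(y,\|y-z\|)$. Then $\|x'-y\|+\|x'-z\|\le3\|y-z\|$. Hence
\begin{equation}\label{H2}
\|D^k(P_y-P_z)(y)\|\le3^mM\,\|y-z\|^{m-k-n/p},\qquad0\le k\le m-1 .
\end{equation}

For $0\le k\le m-1$ put $F^{(k)}(x):=D^kF(x)$ if $x\notin E$, and $F^{(k)}(x):=D^kP_x(x)$ if $x\in E$. Let $y\in E$, $x\in\RN$, and let $a\in E$ be a point nearest to $x$. Then $\|x-a\|\le\|x-y\|$ and $\|a-y\|\le2\|x-y\|$.

We estimate $F^{(k)}(x)-D^kP_a(x)$ by Proposition \ref{OFF} and (\ref{H1}); this difference is zero if $x\in E$. We estimate $D^k(P_a-P_y)(x)$ by (\ref{TAYLOR}) and (\ref{H2}). Together these give
$$
|F^{(k)}(x)-D^kP_y(x)|_2\le CM\,\|x-y\|^{m-k-n/p}.
$$
Since $n/p<1$, each $F^{(k)}$ is continuous at $y$. For $k\le m-2$ it is also differentiable at $y$, with derivative $D^{k+1}P_y(y)=F^{(k+1)}(y)$. The claim follows.\bx

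\begin{claim}\label{ONE}
The function $F$ belongs to $\LMP$, and (\ref{POINT}) holds almost everywhere on $E$.
\end{claim}

{\it Proof.} Let $G:=D^{m-1}F$. For $y\in E$ the value $G(y)$ is the constant tensor $D^{m-1}P_y$. Let $x\ne y$ and let $a\in E$ be nearest to $x$. By Proposition \ref{OFF} and (\ref{PYZ}),
\begin{equation}\label{LIP}
|G(x)-G(y)|_2\le|G(x)-G(a)|_2+|G(a)-G(y)|_2\le C\,\JS(x)\,\|x-y\| .
\end{equation}

Fix $v\in\{-1,1\}^n$ and put $\Delta_hG(x):=(G(x+hv)-G(x))/h$ for $h>0$. If the segment $[x,x+hv]$ meets $E$, we apply (\ref{LIP}) to both of its endpoints. If it does not, we integrate $\partial_vG$ along it and use Proposition \ref{OFF} with $k=m$. In either case
$$
|\Delta_hG(x)|_2\le C\JS(x)+C\JS(x+hv)+C\sqrt n\int_0^1\JS(x+shv)\,ds .
$$
So the difference quotients are bounded in $L_p$. Since $p>1$, it follows that $\partial_vG\in L_p$. The vectors $v$ span $\RN$, hence $F\in\LMP$.

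For $x\in E$ inequality (\ref{LIP}) gives the better bound $|\Delta_hG(x)|_2\le C\JS(x+hv)$. As $h\to0$, we have $\Delta_hG\to\partial_vG$ and $\JS(\cdot+hv)\to\JS$ in $L_{1,loc}$. Therefore $|\partial_vG|_2\le C\JS$ a.e. on $E$. Finally, $|D^mF|_2^2$ is the mean of $|\partial_vG|_2^2$ over $v\in\{-1,1\}^n$.\bx

\medskip
Proposition \ref{OFF} and Claims \ref{SMOOTH} and \ref{ONE} prove Theorem \ref{FREE}.\bx

\section{The Sobolev-Poincar\'e inequality in high dimensions.}

The next estimate is the necessity part of \cite[Theorem 1.7]{Sh1}. We follow the argument given there and keep track of the constant. For $p=\infty$ we read $p/(p-n)$ as $1$.

\begin{proposition}\label{SP}
Let $n<p\le\infty$. Then for every jet $J$
$$
\|\JS\|_p\le320\Big(\frac p{p-n}\Big)^2\|J\|_{m,p}.
$$
\end{proposition}

{\it Proof.} Let $F\in\LMP$ extend $J$. Put $G:=D^{m-1}F$ and $g:=\|D^mF\|$. Fix $q\in(n,p)$, and for a cube $Q$ let $g_Q:=(|Q|^{-1}\int_Qg^q)^{1/q}$.

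Let $w\in Q$ and $0<t\le1$. The cube $w+t(Q-w)$ lies in $Q$ and has measure $t^n|Q|$, so the mean of $g$ over it is at most $t^{-n/q}g_Q$. Integrating along the segments issuing from $w$, we obtain
$$
\frac1{|Q|}\int_Q\|G(u)-G(w)\|\,du\le(\diam Q)\,g_Q\int_0^1t^{-n/q}\,dt .
$$
(This is immediate for smooth $F$, and follows in general by mollification.) Hence
\begin{equation}\label{OSC}
\|G(w)-G(w')\|\le\frac{2q}{q-n}\,(\diam Q)\,g_Q,\qquad w,w'\in Q .
\end{equation}

Let $x\in\RN$, let $y\ne z$ be points of $E$, and put $r:=\|x-y\|+\|x-z\|$ and $Q:=Q(x,r)$. The derivatives of $F-P_z$ of order at most $m-1$ vanish at $z$, and $D^{m-1}(F-P_z)=G-G(z)$. By (\ref{OSC}) and repeated integration along $[z,y]$,
$$
\|D^k(P_y-P_z)(y)\|=\|D^k(F-P_z)(y)\|\le\frac{4q}{q-n}\,r^{m-k}g_Q .
$$
Thus
$$
\JS\le\frac{4q}{q-n}\,({\mathcal M}[g^q])^{1/q},
$$
where ${\mathcal M}$ is the Hardy-Littlewood maximal operator over centered cubes. For $p=\infty$ we take $q=2n$ and are done.

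For $p<\infty$ we take $q:=(p+n)/2$ and $s:=p/q\in(1,2)$. We use the maximal theorem in the form
$$
\int({\mathcal M}h)^s\le5^n\,2^s\,\frac s{s-1}\int|h|^s .
$$
See \cite[Chapter I, \S1]{St}; the proof given there for balls applies unchanged to cubes. Since
$$
\frac{4q}{q-n}\le\frac{8p}{p-n}
\qquad\text{and}\qquad
\Big(5^n\,2^s\,\frac{s}{s-1}\Big)^{1/p}\le\frac{40p}{p-n},
$$
the proposition follows.\bx

\section{Lower bounds for linear operators: a proof of Theorem \ref{LOWER}.}

We test a given operator on polynomials of degree $m$. For finite $p$ these do not belong to $\LMP$, so we first cut them off in a way which costs no power of $n$.

\subsection{A cutoff function.}

Put
$$
N:=1+\frac np\,(\log n)^{m-1}.
$$

\begin{lemma}\label{CUT}
There is a function $\chi\in C^\infty(\RN)$, equal to $1$ on $Q(0,\frac12)$, such that
$$
\big\|\,|D^m(\chi\,x_{i_1}\cdots x_{i_m})|_1\big\|_p\le CN
$$
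for all indices $i_1,\dots,i_m$.
\end{lemma}

{\it Proof.} For $p=\infty$ take $\chi=1$. Let $p<\infty$. Let $q$ be the least even integer with $q\ge\log n$, and put
$$
S(x):=\sum_{i=1}^nx_i^q,\qquad\beta:=\frac{2n}{qp}\le1 .
$$
Fix a smooth non-decreasing function $\kappa$ on $\R$ with $\kappa(t)=0$ for $t\le1$ and $\kappa(t)=\ln t$ for $t\ge2$. Let $\omega:=e^{-\beta\kappa}$ and $\chi:=\omega\circ S$. On $Q(0,\frac12)$ we have $S\le n2^{-q}\le1$, so $\chi=1$ there.

Let $1\le j\le m$ and $x\ne0$. For $t>0$ we have $|\omega^{(j)}(t)|\le C\beta\,t^{-j}\omega(t)$. If $j\le q$, then H\"older's inequality and $n^{1/q}\le2$ give
$$
|D^jS|_1\le q^j\sum_i|x_i|^{q-j}\le(2q)^jS^{1-j/q}.
$$
If $j>q$, then $D^jS=0$. By the chain rule, $D^j\chi$ is a sum of at most $C$ tensors obtained by permuting the indices in products
$$
\omega^{(l)}(S)\,D^{j_1}S\otimes\dots\otimes D^{j_l}S,\qquad j_1+\dots+j_l=j,\quad j_1,\dots,j_l\ge1 .
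$$
Hence $|D^j\chi|_1\le C\beta q^jS^{-j/q}\chi$. On the other hand, for $0\le j\le m$,
$$
|D^{m-j}(x_{i_1}\cdots x_{i_m})|_1\le C\|x\|^j\le CS^{j/q}.
$$
By Leibniz' rule,
$$
|D^m(\chi\,x_{i_1}\cdots x_{i_m})|_1\le C(1+\beta q^m)\chi\le CN\chi .
$$

It remains to bound $\|\chi\|_p$. Since $\kappa(t)\ge\ln(t/2)$ and $S\ge\|x\|^q$, we have $\chi\le2\min\{1,\|x\|^{-2n/p}\}$. Since $\int\min\{1,\|x\|^{-2n}\}\,dx=2^{n+1}$ and $p>n$, we get $\|\chi\|_p\le8$.\bx

\subsection{The subspace $E$ and the test functions.}

Let $k$ be the largest power of two such that $k\le n$ and $k\log k\le p$. Then $k\ge2$ and
\begin{equation}\label{K}
k\ge\tfrac12\min\{n,\,p/\log n\},\qquad k^{k/p}\le2 .
\end{equation}
We identify $\R^k$ with the span of the first $k$ coordinate vectors $e_1,\dots,e_k$ of $\RN$. Let $U$ be the $k\times k$ Kronecker power of the matrix
$$
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
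$$
Then $U$ is symmetric, $U^2$ is the identity, $\tr U=0$, and
\begin{equation}\label{UE}
\|Ue_i\|=k^{-1/2},\qquad i=1,\dots,k .
\end{equation}

Choose an orthonormal basis $u_1,\dots,u_k$ of $\R^k$ with $Uu_j=\varepsilon_ju_j$, where $\varepsilon_j=1$ for $j\le k/2$ and $\varepsilon_j=-1$ for $j>k/2$. We call the indices $j\le k/2$ {\it tangential} and the others {\it normal}. Put
$$
E:=\{x\in\RN:\langle x,u_j\rangle=0\text{ for all normal }j\}.
$$

Let $T$ be a linear extension operator from $E$, for jets or for functions, with norm $\lambda<\infty$. Let $RF$ denote the corresponding trace of $F$, i.e., its jet on $E$ or its restriction to $E$. By (\ref{OSC}), an $m$-th difference along a line in $E$ is a bounded functional on $\LMP$. So the trace seminorm is not identically zero, and hence $\lambda\ge1$.

For $v=(v_1,\dots,v_m)\in(\R^k)^m$ put
$$
F_v(x):=\chi(x)\prod_{l=1}^m\langle x,v_l\rangle,\qquad G_v:=F_v-TRF_v .
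$$
Both functions are multilinear in $v$, and $RG_v=0$.

For $I=(i_1,\dots,i_m)\in\{1,\dots,k\}^m$ we write $e_I:=(e_{i_1},\dots,e_{i_m})$. We define $u_I$ and $Ue_I$ in the same way, and put $\varepsilon_I:=\varepsilon_{i_1}\cdots\varepsilon_{i_m}$. By Lemma \ref{CUT}, and because $|u_j|_1\le\sqrt k$,
\begin{equation}\label{GN}
\|G_{e_I}\|_{m,p}\le C\lambda N,\qquad\|G_{u_I}\|_{m,p}\le Ck^{m/2}\lambda N .
\end{equation}

In the case of jets we call $I$ {\it null} if all its entries are normal. In the case of functions we call $I$ {\it null} if at least one of its entries is normal. In both cases the following hold.

\smallskip
(a) If $I$ is null, then $RF_{u_I}=0$, so $G_{u_I}=F_{u_I}$.

\smallskip
(b) If $I$ is not null, then it has a tangential entry $i_l$. Moreover, the derivative of $G_{u_I}$ of order $m-1$ along the remaining vectors $u_{i_s}$, $s\ne l$, vanishes on $E$.

\smallskip
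To see the last assertion, note that for jets all derivatives of $G_{u_I}$ of order $m-1$ vanish on $E$. For functions, $G_{u_I}$ vanishes on $E$ and all the vectors $u_{i_s}$ lie in $E$.

\subsection{Averaging over a thin box.}

Let $r:=1/(2k)$ and $\delta:=k^{-m-1}$. Put $r_j:=r$ for tangential $j$ and $r_j:=\delta r$ for normal $j$. Define a smooth probability density by
$$
\rho(x):=\prod_{j=1}^k\frac1{r_j}\,\eta\Big(\frac{\langle x,u_j\rangle}{r_j}\Big)\ \prod_{i=k+1}^n2\eta(2x_i).
$$
Its support $\Omega$ lies in $Q(0,\frac12)$.

Let $h$ be either $\rho$ or $r\,\partial_{u_j}\rho$ with $j$ tangential. Then $\|h\|_1\le C$ and $\|h\|_\infty\le C^nk^{(m+2)k}$. Let $p'$ be the conjugate exponent of $p$. The inequality $\|h\|_{p'}\le\|h\|_1^{1/p'}\|h\|_\infty^{1/p}$, together with $p>n$ and (\ref{K}), gives
\begin{equation}\label{RHO}
\|\rho\|_{p'}\le C,\qquad\|\partial_{u_j}\rho\|_{p'}\le C/r\quad\text{for tangential }j .
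\end{equation}

For $v,w\in(\R^k)^m$ put
$$
B(v,w):=\int D^mG_v(x)(w)\,\rho(x)\,dx,\qquad
B_0(v,w):=\int D^mF_v(x)(w)\,\rho(x)\,dx .
$$
Since $\chi=1$ on $Q(0,\frac12)$,
\begin{equation}\label{B0}
B_0(v,w)=\sum_\sigma\prod_{l=1}^m\langle v_{\sigma(l)},w_l\rangle,
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,m\}$. In particular, $B_0(u_I,u_I)\ge1$ for every $I$.

\begin{lemma}\label{SMALL}
We have
$$
\sum_{I\ \text{\rm not null}}|B(u_I,u_I)|\le Ck^{m/2}\lambda N .
$$
\end{lemma}

{\it Proof.} Suppose that $I$ is not null. Let $j$ be the tangential entry and $g$ the derivative of $G_{u_I}$ given by (b). Then $g$ is continuous, $g=0$ on $E$, and
$$
B(u_I,u_I)=\int(\partial_{u_j}g)\,\rho=-\int g\,\partial_{u_j}\rho .
$$
Euclidean unit vectors have uniform norm at most $1$. Hence $|\nabla g|_2\le\|D^mG_{u_I}\|$ a.e.

Write $x\in\Omega$ as $x=y+z$ with $y\in E$ and $z\perp E$. Then $|z|_2\le\sqrt k\,\delta r$. For a smooth function $f$,
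$$
|f(y+z)-f(y)|\le|z|_2\int_0^1|\nabla f(y+tz)|_2\,dt .
$$
The map $y+z\mapsto y+tz$ has Jacobian $t^{k/2}$, and $\int_0^1t^{-k/(2p)}\,dt\le2$. We take $L_p(\Omega)$-norms, let $f$ run over mollifications of $g$, and pass to the limit. Since $g(y)=0$, this gives
$$
\|g\|_{L_p(\Omega)}\le2\sqrt k\,\delta r\,\|G_{u_I}\|_{m,p}.
$$
By (\ref{RHO}) and (\ref{GN}),
$$
|B(u_I,u_I)|\le C\delta\,k^{(m+1)/2}\lambda N .
$$
There are at most $k^m$ terms in the sum, and $\delta=k^{-m-1}$. The lemma follows.\bx

\subsection{A trace computed in two bases.}

For a form $A(v,w)$ which is linear in each of the $2m$ vectors $v_l,w_l\in\R^k$, put
$$
\tau(A):=\sum_IA(e_I,Ue_I).
$$
For a bilinear form $b$ the sum $\sum_ib(e_i,Ue_i)$ does not change when $\{e_i\}$ is replaced by another orthonormal basis. Applying this to each pair $(v_l,w_l)$, we get
\begin{equation}\label{TAU}
\tau(A)=\sum_I\varepsilon_IA(u_I,u_I).
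\end{equation}

We first use the basis $\{e_i\}$. By (\ref{UE}), (\ref{GN}) and (\ref{RHO}), we have $|B(e_I,Ue_I)|\le Ck^{-m/2}\lambda N$. Hence $|\tau(B)|\le Ck^{m/2}\lambda N$.

We now use the basis $\{u_j\}$. By (\ref{TAU}), property (a) and Lemma \ref{SMALL},
\begin{equation}\label{KEY}
\Big|\sum_{I\ \text{null}}\varepsilon_IB_0(u_I,u_I)\Big|\le Ck^{m/2}\lambda N .
\end{equation}

{\it The case of jets.} There are $(k/2)^m$ null indices $I$, and $\varepsilon_I=(-1)^m$ for all of them. Since $B_0(u_I,u_I)\ge1$, the left side of (\ref{KEY}) is at least $(k/2)^m$.

\smallskip
{\it The case of functions.} There are $(k/2)^m$ indices $I$ which are not null, and $\varepsilon_I=1$ for all of them. By (\ref{TAU}), the left side of (\ref{KEY}) is at least $(k/2)^m-|\tau(B_0)|$. By (\ref{B0}),
$$
\tau(B_0)=\sum_\sigma\ \prod_{\gamma}\tr U^{|\gamma|},
$$
where $\gamma$ runs over the cycles of $\sigma$ and $|\gamma|$ is the length of $\gamma$. Each factor is $0$ if $|\gamma|$ is odd and $k$ if $|\gamma|$ is even. A permutation has at most $m/2$ cycles of even length, so $|\tau(B_0)|\le m!\,k^{m/2}$.

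\smallskip
Since $\lambda N\ge1$, in both cases $(k/2)^m\le Ck^{m/2}\lambda N$. Thus
$$
\lambda\ge c\,k^{m/2}/N .
$$
In view of (\ref{K}), Theorem \ref{LOWER} is proved.\bx

\subsection{Proof of Theorem \ref{MAIN}.}

Let $2n\le p\le\infty$ and $\|J\|_{m,p}<\infty$. By Proposition \ref{SP}, $\JS\in L_p(\RN)$, so Theorem \ref{FREE} applies. Together with (\ref{NORMS}), these two results give
$$
\|T_EJ\|_{m,p}\le\big\|\,|D^mT_EJ|_1\big\|_p\le Cn^{m/2}\|\JS\|_p\le Cn^{m/2}\|J\|_{m,p}.
$$
Formula (\ref{DEF}) does not involve $p$. This proves the upper bound.

The lower bounds follow from Theorem \ref{LOWER}. For every $p>n$ we have $\min\{n,p/\log n\}\ge n/\log n$ and $N\le2(\log n)^{m-1}$. For $p\ge n(\log n)^m$ the minimum equals $n$ and $N\le2$.\bx

\end{document}
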